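\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Nonrelativistic limit of CSH]{On the nonrelativistic limit of the Chern--Simons--Higgs system in the full subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

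\begin{abstract}
Jackiw and Pi [Phys. Rev. D 42 (1990), pp. 3500--3513] obtained the Chern--Simons--Schr\"odinger system (CSS) as the formal limit of the Chern--Simons--Higgs system (CSH) when the speed of light $c$ tends to infinity. We justify this limit for large data in $H^s$ for every $0<s\le1$, with both particles and antiparticles present. This range runs from the energy space down to, but not including, the scaling-critical space. The convergence holds on every compact subinterval of the lifespan of the limit. Its rate in $L^2$ is $c^{-s/2+}$, and the exponent $s/2$ cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Chern--Simons--Higgs system (CSH) describes a charged relativistic field $\phi:I\times\R^2\to\mathbb C$ coupled to a real gauge potential $(A_0,A)$, $A=(A_1,A_2)$. With $\ep=1/c\in(0,1]$, $D_t=\partial_t+iA_0$ and $D_j=\partial_j+iA_j$, it reads
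\begin{gather}
\ep^2D_t^2\phi-D_jD_j\phi+\ep^{-2}\phi-g|\phi|^2\phi+\lambda\ep^2|\phi|^4\phi=0,\label{CSH}\\
\partial_1A_2-\partial_2A_1=-\rho,\qquad \partial_tA_1-\partial_1A_0=-J_2,\qquad \partial_tA_2-\partial_2A_0=J_1,\label{CS}
\end{gather}
where $\rho=-\ep^2\Im(\bar\phi D_t\phi)$, $J_j=\Im(\bar\phi D_j\phi)$, and $g,\lambda\in\R$ are fixed. The choice $(g,\lambda)=(2,\frac34)$ is the self-dual vortex model of Hong--Kim--Pac \cite{HKP} and Jackiw--Weinberg \cite{JW}. We consider fields that vanish at spatial infinity.

If one inserts $\phi=e^{-it/\ep^2}\psi_++e^{it/\ep^2}\psi_-$ and discards the small and the rapidly oscillating terms, one arrives at the Chern--Simons--Schr\"odinger system (CSS)
\begin{equation}\label{CSS}
\pm2iD_t\psi_\pm+D_jD_j\psi_\pm+g\big(|\psi_\pm|^2+2|\psi_\mp|^2\big)\psi_\pm=0,
\end{equation}
coupled to \eqref{CS} with $\rho=|\psi_+|^2-|\psi_-|^2$ and $J_j=\sum_\pm\Im(\bar\psi_\pm D_j\psi_\pm)$. Here $\psi_+$ describes particles and $\bar\psi_-$ antiparticles. The case $\psi_-=0$ is the Jackiw--Pi model \cite{JP,Dunne}. The scaling of \eqref{CSS} preserves the $L^2$ norm.

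For fixed $c$, the Cauchy problem for the CSH is solved for regular data in \cite{CC} and for finite-energy data in \cite{ST,Oh}. The Jackiw--Pi model is locally well-posed in $H^2$ \cite{BBS}, in $H^1$ \cite{Lim} (see also \cite{Huh}), and for small data in $H^s$, $s>0$, in the heat gauge \cite{LST}.

As for the limit $c\to\infty$, static vortices are treated in \cite{HS}. The time-dependent limit to the one-component model is studied by Chae and Huh \cite{CH} and in the recent article \cite{JNMP}. Kim and Moon \cite{KM} take the nonrelativistic and semiclassical limits together, and obtain smooth solutions of a fluid system. For the Maxwell--Klein--Gordon system in three dimensions, the limit with both particles and antiparticles has long been known in the energy space \cite{MN,BMS}. There the magnetic potential disappears in the limit. In the Chern--Simons case it survives, and it produces the long-range derivative nonlinearity $A\cdot\nabla\psi$.

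\subsection{Main results}

In this paper, we establish the limit for the CSH in the energy space and at every lower subcritical regularity. We impose the Coulomb gauge $\operatorname{div}A=0$, in which
\begin{equation}\label{Coulomb}
A=\cK\rho,\qquad A_0=-\cK\cdot J,\qquad \cK:=(\partial_2\Delta^{-1},-\partial_1\Delta^{-1}).
\end{equation}
A symbol and its Fourier multiplier are denoted by the same letter. Put
$$n(\xi)=\la\ep\xi\ra,\qquad \omega=\omega_\ep=\ep^{-2}n,\qquad \chi=i\ep^2D_t\phi,\qquad u_\pm=\tfrac12(\phi\pm n^{-1}\chi),$$
so that $\phi=u_++u_-$, $\chi=n(u_+-u_-)$ and $\rho=\Re(\bar\phi\chi)$. The letter $\sigma$ stands for a sign, and it acts on pairs $u=(u_+,u_-)$ as $\operatorname{diag}(1,-1)$. The CSH then becomes (see Appendix \ref{app})
\begin{equation}\label{system}
\cL u:=(i\partial_t-\sigma\omega)u=\cN_\ep(u),\qquad
\cN_\ep(u)_\sigma=\tfrac12A_0\phi+\tfrac\sigma2n^{-1}(A_0\chi+\mathcal F),
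\end{equation}
where $\mathcal F=-2iA\cdot\nabla\phi+|A|^2\phi-g|\phi|^2\phi+\lambda\ep^2|\phi|^4\phi$. We regard the CSS as the case $\ep=0$ of $\cL u=\cN_\ep(u)$, with $n=1$, $\omega_0=\frac12|\xi|^2$ and
\begin{equation}\label{N0}
\cN_0(\psi)_\sigma=A_0\psi_\sigma+\tfrac\sigma2\big(-2iA\cdot\nabla+|A|^2-g|\psi_\sigma|^2-2g|\psi_{-\sigma}|^2\big)\psi_\sigma,
\end{equation}
the potentials being those of \eqref{CSS}. For $0<s\le1$, define
$$\|u\|_{H^s_\ep}:=\|\la\nabla\ra^s\la\ep\nabla\ra^{1-s}u\|_{L^2}.$$
Thus $H^s_0=H^s$ and $H^1_\ep=H^1$. For $\ep>0$, this norm is finite exactly for finite-energy states $(\phi,D_t\phi)\in H^1\times L^2$, but it controls only $s$ derivatives uniformly in $\ep$.

We first show that the lifespan is uniform in the speed of light.

\begin{theorem}[Uniform local well-posedness]\label{thm1}
Let $0<s\le1$ and $R>0$. There are $T,C_R>0$, independent of $\ep\in[0,1]$, such that each $u_0$ with $\|u_0\|_{H^s_\ep}\le R$ generates a solution $u\in C([0,T];H^s_\ep)$ of $\cL u=\cN_\ep(u)$ with norm at most $C_R$. The solution depends continuously on $u_0$, and it is unique in the class specified in Section \ref{sec:prelim}.
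\end{theorem}

Our main result is the following.

\begin{theorem}[Nonrelativistic limit]\label{thm2}
Let $0<s\le1$, $0<\alpha<1$ and $R>0$. There is $C_*>0$ with the following property. Let $\psi$ solve the CSS on $[0,T_0]$, let $\ep\in(0,1]$, and suppose that
$$\sup_{0\le t\le T_0}\|\psi(t)\|_{H^s}\le R,\qquad \|u^\ep_0\|_{H^s_\ep}\le R.$$
Put $d=\|u_0^\ep-\psi(0)\|_{L^2}+\ep^{s/2}$. If $C_*e^{C_*T_0}d^\alpha\le1$, then the solution $u^\ep$ of the CSH with data $u_0^\ep$ exists on $[0,T_0]$, satisfies $\|u^\ep(t)\|_{H^s_\ep}\le C_*$, and
\begin{equation}\label{rate}
\|e^{i\sigma t/\ep^2}u^\ep(t)-\psi(t)\|_{L^2}\le C_*e^{C_*t}d^\alpha\qquad(0\le t\le T_0).
\end{equation}
If in addition $u_0^\ep\to\psi(0)$ in $H^s$ as $\ep\to0$, then $e^{i\sigma t/\ep^2}u^\ep\to\psi$ in $C([0,T_0];H^s)$. In particular,
$$\phi^\ep-e^{-it/\ep^2}\psi_+-e^{it/\ep^2}\psi_-\to0\quad\text{in }C([0,T_0];H^s).$$
\end{theorem}

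\begin{remark}
$(i)$ No smallness, symmetry, weighted decay or sign condition is assumed. For $s=1$, the only hypothesis on the data is their convergence in $H^1$. For any $s$ one may take $u_0^\ep=P_{\le1/\ep}\psi(0)$, so every $H^s$ solution of the CSS is a limit of CSH solutions throughout its lifespan.\\
$(ii)$ To our knowledge, the limit was not known for any $s<1$, nor at any regularity with $\psi_-\ne0$. The results quoted above do not provide the limiting solution for large data when $s<1$. This is why $\ep=0$ is included in Theorem \ref{thm1}.\\
$(iii)$ Even for identical data, the left-hand side of \eqref{rate} can be of size $\ep^{s/2}$ (Section \ref{sec:sharp}). We do not treat the endpoints $\alpha=1$ and $s=0$.
\end{remark}

\begin{remark}
$(i)$ If $\psi$ is global and bounded in $H^s$, the approximation is valid for times of order $\log(1/d)$.\\
$(ii)$ Since $\|(n-1)u\|_{L^2}\ls\ep^s\|u\|_{H^s_\ep}$, the magnetic field $-\rho$ converges in $L^1$ at the rate \eqref{rate}.
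\end{remark}

\subsection{Ideas of the proof}

The conserved energy and charge do not control $H^s_\ep$ uniformly in $\ep$ when both species are present. The uniform bounds must therefore come from dispersion, and we use Fourier restriction norms, as was done for the Maxwell case in \cite{MN,BMS}.

The first ingredient is a multilinear estimate that is uniform from the Schr\"odinger regime $|\xi|\ll1/\ep$ to the wave regime $|\xi|\gg1/\ep$. We estimate the terms containing $A_0$ and $A\cdot\nabla$ together. The singular resonant part of their combined symbol is then bounded by the relative velocity of the interacting waves divided by the momentum transfer. This velocity is exactly the Jacobian in the Cauchy--Schwarz argument of Kenig--Ponce--Vega \cite{KPV}.

That estimate loses a tiny power of the highest frequency $N$. The loss is harmless unless all the other inputs have frequency below $N^a$ for a small $a$. This remaining interaction is a transport term with real coefficients, which we keep in the principal operator, as Lim does in \cite{Lim}. We control it by local smoothing, a tool also used in \cite{LST}, and obtain the smoothing from Kato's positive commutator method \cite{Kato}. Closing a lossy restriction norm estimate by an energy estimate is an idea from \cite{IKT,MV}. To keep the loss from accumulating, we split the equation at two different thresholds $N^a$, one for each estimate.

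Finally, we compare the two flows after truncation at the frequency $\ep^{-1/2}$, below which their restriction norms are equivalent. This device is used for KdV limits in \cite{HY,HJY}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the function spaces and the linear estimates. The multilinear estimates are proved in Section \ref{sec:multi}, and the transport term is treated in Section \ref{sec:hl}. Section \ref{sec:unif} gives uniform bounds and stability for nonlinear solutions, and Section \ref{sec:main} completes the proofs. Appendix \ref{app} derives the first-order formulation.

\subsection{Notations}

Implicit constants may depend on $s,g,\lambda$ and on the parameters in \eqref{param}, but never on $\ep$. We write $\ls_R$ if they also depend on $R$. In an exponent, $C$ is an absolute constant. We fix an absolute $a_0\in(0,\frac1{100}]$ such that $Ca_0\le\frac1{100}$ for each of the finitely many such constants. Parameters are \emph{admissible} if
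\begin{equation}\label{param}
0<\kappa\le\tfrac s6,\qquad 0<\gamma\le\tfrac{a_0\kappa}{16},\qquad \delta=a_0\gamma,\qquad 0<\eta\le a_0\kappa\delta,\qquad b=\tfrac12+\eta.
\end{equation}

The multiplier $P_{\le K}$ has a smooth, radially nonincreasing symbol, equal to $1$ for $|\xi|\le K$ and to $0$ for $|\xi|\ge2K$. For dyadic $N\ge2$ let $P_N=P_{\le N}-P_{\le N/2}$, and let $P_1=P_{\le1}$. ``Frequency $\sim N$'' means $N/8\le|\xi|\le8N$. A \emph{symbol of scale $N$} is supported there and satisfies $|\nabla^km|\ls_kN^{-k}$. The group velocity is $v=\nabla\omega=\xi/n$. We put $n_N=\la\ep N\ra$ and $V_N=N/n_N$; note that $V_N\gtrsim1$ increases with $N$. We use the weights
$$w_s(N)=n_NV_N^s,\qquad\mu=w_{3\kappa},\qquad h=N^{-\kappa}\mu,\qquad W=N^{-\gamma}w_s,\qquad Z=N^{-4\gamma}\mu.$$

\section{Preliminaries}\label{sec:prelim}

Let $\|f\|_{X^\beta_\sigma}=\|\la\tau+\sigma\omega(\xi)\ra^\beta\hat f(\tau,\xi)\|_{L^2}$, and let $X^\beta=X^\beta_+\times X^\beta_-$. We omit the sign when it is clear. The space of restrictions to $[0,T]$, $T\le1$, is $X^\beta_T$. For a weight $U(N)$, define
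\begin{gather*}
\|u_0\|_{E(U)}=\sup_NU(N)\|P_Nu_0\|_{L^2},\qquad \|u\|_{X(U)}=\sup_NU(N)\|P_Nu\|_{X^b_T},\\
\|F\|_{Y(U)}=\sup_NU(N)\|P_NF\|_{X^{b-1}_T}.
\end{gather*}

By a \emph{solution} we mean a function $u\in C(I;H^s_\ep)$ that belongs locally in time to $X(W)$ for some admissible parameters and satisfies the equation in the sense of distributions. Solutions that are smooth in $t$ with values in $H^1$ belong to this class. The nonlinearity is defined by its Littlewood--Paley expansion, which converges by Proposition \ref{prop:multi}. If $\ep>0$ or $s=1$, this agrees with its usual meaning.

The following facts hold uniformly for all real dispersion relations; see \cite[Section 2.6]{Tao}.

\begin{lemma}[Fourier restriction norms]\label{lem:X}
\begin{enumerate}
\item $\|u\|_{C([0,T];L^2)}\ls\|u\|_{X^b_T}\ls\|u(0)\|_{L^2}+\|\cL u\|_{X^{b-1}_T}$.
\item If $-\frac12<\beta\le\beta'<\frac12$, sharp time cut-offs are bounded on $X^\beta$, and $\|u\|_{X^\beta_T}\ls T^{\beta'-\beta}\|u\|_{X_T^{\beta'}}$.
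\item Let $\beta>\frac12$. A bound for free waves on unit time intervals, in $L^2_t$ with values in a Banach space or in $L^2_xL^\infty_t$, implies the same bound on the whole time axis for functions in $X^\beta$.
\end{enumerate}
\end{lemma}

In (3) one uses that the $X^\beta$ norms of the smooth localizations to unit intervals are square summable. Interpolation and (2) give
\begin{equation}\label{interp}
\|F\|_{X^{-b}}\le\Xi,\quad\|F\|_{X^0}\le N^C\Xi\quad\Longrightarrow\quad\|F\|_{X^{b-1}_T}\ls T^\eta N^{6C\eta}\,\Xi.
\end{equation}

\begin{lemma}[Positive commutator]\label{lem:comm}
There are absolute constants $c_0>0$ and $N_0$ such that the following holds for $N\ge N_0$. Let $\cB$ be a ball of radius $c_0N$ whose center $\xi_0$ has frequency $\sim N$. For $r_0\in\R$, put
$$e=\sigma\xi_0/|\xi_0|,\qquad p(x)=\arctan(x\cdot e-r_0),\qquad p'(x)=\la x\cdot e-r_0\ra^{-2}.$$
If $f$ and $y$ have spatial frequencies in $\cB$, then
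\begin{gather}
|\la[\omega,p]f,y\ra|\ls V_N\|\sqrt{p'}f\|_{L^2}\|\sqrt{p'}y\|_{L^2},\qquad \la i[\sigma\omega,p]f,f\ra\gtrsim V_N\|\sqrt{p'}f\|_{L^2}^2,\label{pos}\\
V_N\|\sqrt{p'}f\|^2_{L^2_{t,x}}\ls\|f\|^2_{X^\beta_\sigma}\qquad(\beta>\tfrac12),\label{strip}\\
\|P_\cB(pf)\|_{X_\sigma^{1-b}}\ls\|f\|_{X^b_\sigma},\label{mult}
\end{gather}
where $P_\cB$ is the sharp frequency projection to $\cB$.
\end{lemma}

\begin{proof}
Only the values of $\omega$ on $\cB$ enter \eqref{pos}. There we write $\omega(\xi)=\omega(\xi_0)+v(\xi_0)\cdot(\xi-\xi_0)+r(\xi)$, where $r$ is supported in $2\cB$ and $|\nabla^kr|\ls c_0V_N(c_0N)^{1-k}$, with constants independent of $c_0$. If $c_0N\ge1$, the kernel of $r$ satisfies $\int|x|\la x\ra^2|\check r|\,dx\ls c_0V_N$. Since
$$|p(x)-p(x')|\ls|x-x'|\la x-x'\ra^2\sqrt{p'(x)p'(x')},$$
the contribution of $r$ is $O(c_0V_N)\|\sqrt{p'}f\|_{L^2}\|\sqrt{p'}y\|_{L^2}$. The affine part contributes $|v(\xi_0)|p'\sim V_Np'$ to $i[\sigma\omega,p]$. This proves \eqref{pos} for small $c_0$. The identity
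\begin{equation}\label{virial}
\tfrac d{dt}\la pf,f\ra=\la i[\sigma\omega,p]f,f\ra+2\Im\la p\cL f,f\ra
\end{equation}
gives \eqref{strip} for free waves, and Lemma \ref{lem:X} (3) gives it in general.

For \eqref{mult}, let $f_\Lambda$ be the part of $f$ where $\la\tau+\sigma\omega\ra$ has dyadic size $\Lambda$. The part of $P_\cB(pf_\Lambda)$ with modulation at most $\Lambda$ has norm $\ls\Lambda^{1-b}\|f_\Lambda\|_{L^2}$. For the other part we use
$$\cL P_\cB(pf_\Lambda)=P_\cB(p\cL f_\Lambda)+\sigma P_\cB[p,\omega]f_\Lambda.$$
At modulations above $\Lambda$, the first term has $X^{-b}$ norm $\ls\Lambda^{1-b}\|f_\Lambda\|_{L^2}$. By duality, \eqref{pos} and \eqref{strip}, the second has $X^{-b}$ norm $\ls\|f_\Lambda\|_{X^{b-\eta/2}}$. All these bounds are $\ls\Lambda^{-\eta/2}\|f\|_{X^b}$, and we sum over $\Lambda$.
\end{proof}

We allow $N_0$ to be enlarged by an absolute factor below. For $N\ge N_0$, we split $P_N$ into $O(1)$ multipliers $\Pi$ with nonnegative symbols of scale $N$, each supported in $\frac12\cB$ for some ball $\cB$ as above. For $N<N_0$, we take $\Pi=P_N$. Then $\|u\|^2_{H^s_\ep}\sim\sum_{N,\Pi}w_s(N)^2\|\Pi u\|_{L^2}^2$.

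\begin{lemma}[Uniform linear estimates]\label{lem:lin}
If $f$ has frequencies $|\xi|\ls N$, then
\begin{equation}\label{str}
\|f\|_{L^2_tL^\infty_x}\ls h(N)\|f\|_{X^b},\qquad\|f\|_{L^2_xL^\infty_t}\ls N^2\|f\|_{X^b}.
\end{equation}
If $f$ has frequency $\sim N$, then for all $x_0\in\R^2$,
\begin{equation}\label{LE}
\iint\la x-x_0\ra^{-1}|f|^2\,dxdt\ls V_N^{-1}\log(2N)\|f\|^2_{X^b}.
\end{equation}
\end{lemma}

\begin{proof}
After rescaling, the dyadic dispersive estimate for the Klein--Gordon equation (see \cite{GPW}) states that for $N\ge2$ and $0\le\theta\le1$,
$$\|e^{it\omega}P_N\|_{L^1\to L^\infty}\ls N^2\big(|t|N^2/n_N\big)^{-1/2}\big(|t|N^2/n_N^3\big)^{-\theta/2}.$$
It also holds for $\ep=0$. For $\theta=1-4\kappa$, the right-hand side is $h(N)^2|t|^{-(1-2\kappa)}$. The $TT^*$ argument bounds free waves in $L^q_tL^\infty_x$, $\frac2q=1-2\kappa$, with constant $h(N)$. H\"older's inequality on unit intervals, Bernstein's inequality for $P_1$, and Lemma \ref{lem:X} (3) give the first bound in \eqref{str}. For the second, remove the phase $e^{-i\sigma t\omega(0)}$ and use $|\omega(\xi)-\omega(0)|\le|\xi|^2$ with the Sobolev inequality in $t$.

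For any unit vector $e$,
\begin{equation}\label{strips}
\la x-x_0\ra^{-1}\ls N^{-1}+\sum_{k\in\mathbb Z,\ |k|\le N}\la k\ra^{-1}\la(x-x_0)\cdot e-k\ra^{-2}.
\end{equation}
Hence \eqref{LE} follows from \eqref{strip} after splitting $f$ into $O(1)$ pieces. It is trivial for $N<N_0$.
\end{proof}

\section{Multilinear estimates for the rescaled Klein--Gordon flow}\label{sec:multi}

\subsection{The main multilinear estimate}

The nonlinearity $\cN_\ep$ is the sum of a trilinear and a quintilinear operator over $\R$, evaluated on the diagonal; see \eqref{pair} below. Let $\cM$ be either operator.

\begin{proposition}[Uniform multilinear estimate]\label{prop:multi}
Let $\ep\in[0,1]$. Let $U$ be a weight such that $N^{-\kappa}U(N)$ is nondecreasing and $U(2N)\ls U(N)$. Suppose that $z_k$ has frequencies in the support of $P_{L_k}$, with $L_1\ge L_2\ge\cdots$. Then, for any order of the arguments,
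$$U(N)\|P_N\cM(z_1,z_2,\dots)\|_{X_T^{b-1}}\ls T^\eta L_1^{C\eta}L_2^{-\kappa/2}\,U(L_1)\|z_1\|_{X^b_T}\prod_{k\ge2}L_k^{-\kappa/8}\mu(L_k)\|z_k\|_{X^b_T}.$$
\end{proposition}

\begin{remark}
The left-hand side vanishes unless $N\ls L_1$, and $L_1\sim N$ or $L_1\sim L_2$. The weights $W$ and $N^{j\gamma}Z$, $|j|\le2$, are allowed for $U$. Moreover, $N^{-\kappa/8}\mu\le N^{-\gamma}Z\ls N^{-4\gamma}W$.
\end{remark}

\subsubsection{Reduction to integral estimates}

For a pair $u$, write $\phi_u=u_++u_-$ and $\chi_u=n(u_+-u_-)$. Set
$$\varrho(u,y)=\tfrac12(\phi_u\bar\chi_y+\chi_u\bar\phi_y),\qquad\mathbf j(u,y)=\tfrac1{2i}(\nabla\phi_u\,\bar\phi_y-\phi_u\nabla\bar\phi_y).$$
For $\ep>0$ we have $A=\cK\varrho(u,u)$ and, by Appendix \ref{app},
\begin{equation}\label{pair}
\begin{aligned}
\la\sigma n\cN_\ep(u),y\ra&=\int\mathbf j(u,y)\cdot\cK\varrho(u,u)-\varrho(u,y)\,\cK\cdot\mathbf j(u,u)-\tfrac g2|\phi_u|^2\phi_u\bar\phi_y\,dx\\
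&\quad+\int\cK\varrho(u,y)\cdot A|\phi_u|^2+\tfrac12\big(|A|^2+\lambda\ep^2|\phi_u|^4\big)\phi_u\bar\phi_y\,dx.
\end{aligned}
\end{equation}
Expanding in components gives forms in $u_1,\bar u_2,u_3,\bar u_4$ and, for the second line, $u_5,\bar u_6$. Here $u_k$ has sign $\sigma_k$ and frequency $(\tau_k,\xi_k)$, and one of the $u_k$ is the test function. We label them so that the arguments of $\varrho$ and $\mathbf j$ are $(u_1,u_2)$ and $(u_3,u_4)$. For $\ep=0$, the same formula holds if we retain only the terms with $\sigma_1-\sigma_2+\sigma_3-\cdots=0$.

Write $n_k=n(\xi_k)$, $q=\xi_1-\xi_2$ and $q'=\xi_3-\xi_4$. The quartic symbol is a constant plus a symbol $m_4$, where $q'=-q$ and
\begin{equation}\label{m4}
|m_4|=\frac{\big|(\sigma_3n_3+\sigma_4n_4)\,q\wedge(\xi_1+\xi_2)-(\sigma_1n_1+\sigma_2n_2)\,q\wedge(\xi_3+\xi_4)\big|}{4|q|^2}.
\end{equation}
Since $\ep|q|\le n_1+n_2$, all the sextic symbols satisfy
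\begin{equation}\label{m6}
|m_6|\ls\frac{(n_1+n_2)(n_3+n_4)}{|q||q'|}.
\end{equation}

Let $u_k$ have dyadic frequency $N_k$ and $\|u_k\|_{X^b_{\sigma_k}}=1$. Let $N_{(1)}\ge N_{(2)}\ge\cdots$ be the ordered frequencies, so that $N_{(1)}\sim N_{(2)}$, and put $n_{(j)}=n_{N_{(j)}}$. For a full quartic or sextic symbol $m$, we claim that
\begin{equation}\label{form}
\int|m|\prod_k|\hat u_k(\tau_k,\xi_k)|\ls\log^2(2N_{(1)})\,n_{(1)}N_{(3)}^{-\kappa}\prod_{j\ge3}\mu(N_{(j)}),
\end{equation}
where the integral is over $\sum(-1)^k(\tau_k,\xi_k)=0$. We may assume that $\hat u_k\ge0$.

The spatial Fourier transform of a product of two $L^2$ functions is bounded, and $\int_{|q|\le r}|q|^{-1}dq\sim r$. This has two consequences. At fixed time, the forms are $\ls N_{(1)}^4\prod\|u_k(t)\|_{L^2}$. Also, the region $\min(|q|,|q'|)\le N_{(1)}^{-3}$ contributes $O(1)$ to \eqref{form}. It therefore suffices to prove \eqref{form}, without the logarithm, on each dyadic region $|q|\sim M$, $|q'|\sim M'$. Below, $Q_M=P_{\le2M}$.

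\subsubsection{Proof of Proposition \ref{prop:multi}}

Put $v_k=\sigma_k\xi_k/n_k$ and $\vartheta_k=\tau_k+\sigma_k\omega(\xi_k)$. The resonance function is
$$\Omega=\sum(-1)^k\sigma_k\omega(\xi_k)=\sum(-1)^k\vartheta_k.$$

\begin{lemma}[The quartic symbol]\label{lem:symbol}
We have $|m_4|\ls n_{(1)}+m_*/|q|$, where
$$m_*=\begin{cases}(n_1n_2n_3n_4)^{1/2}|v_1-v_3|^{1/2}|v_2-v_4|^{1/2}&\text{if }\sigma_1=\sigma_2,\ \sigma_3=\sigma_4,\\
0&\text{if }\sigma_1\ne\sigma_2,\ \sigma_3\ne\sigma_4,\\
n_{(1)}n_{(4)}^{1/2}|\Omega|^{1/2}&\text{otherwise.}\end{cases}$$
The last case occurs only for $\ep>0$.
\end{lemma}

\begin{proof}
We use $|n_1-n_2|,|n_3-n_4|\le\ep|q|$, $\ep|\xi_k|\le n_k$, and $q\wedge(\xi_1+\xi_2)=2q\wedge\xi_1=2q\wedge\xi_2$, together with the same identity for $\xi_3,\xi_4$. The second case follows at once.

In the first case, replace $n_2$ by $n_1$ and $n_4$ by $n_3$ in \eqref{m4}. This gives
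$$|m_4|=n_1n_3|q|^{-2}|q\wedge(v_1-v_3)|+O(n_{(1)}).$$
The same holds with the indices $(2,4)$ in place of $(1,3)$, and we take the geometric mean.

In the last case, assume by symmetry that $\sigma_1\ne\sigma_2$ and $\sigma_3=\sigma_4$. With $r=\min(|\xi_1|,|\xi_2|)$, we have $|m_4|\ls n_{(1)}+\min(n_3,n_4)\,r/|q|$. We may suppose that $|q|\le r$. Then
$$\ep^2|\Omega|\ge n_1+n_2-\ep|q|\ge\min(n_1,n_2),$$
and hence $r\le\ep^{-1}\min(n_1,n_2)\le\min(n_1,n_2)^{1/2}|\Omega|^{1/2}$. Finally, $\min(n_3,n_4)\min(n_1,n_2)^{1/2}\ls n_{(1)}n_{(4)}^{1/2}$.
\end{proof}

\begin{lemma}[Quartic forms]\label{lem:4}
The estimate \eqref{form} holds for the quartic symbol.
\end{lemma}

\begin{proof}
We prove the bound $n_{(1)}h(N_{(3)})h(N_{(4)})$ on $|q|\sim M$. Note that $n_N^{1/2}\le h(N)$. For the part of the symbol that is $O(n_{(1)})$, put the two lowest frequencies in $L^2_tL^\infty_x$ and the others in $L^\infty_tL^2_x$.

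Consider the first case of Lemma \ref{lem:symbol}. Since $(n_1n_2n_3n_4)^{1/2}\ls n_{(1)}(n_{(3)}n_{(4)})^{1/2}$, it suffices by the Cauchy--Schwarz inequality to show that
\begin{equation}\label{schur}
\sup_{\tau_1,\xi_1,\tau_3,\xi_3}\int_{|q|\le2M}\int_\R\frac{|v_2-v_4|}{\la\vartheta_2\ra^{2b}\la\vartheta_4\ra^{2b}}\,d\tau_2\,dq\ls M,
\end{equation}
and the same estimate with $(1,3)$ and $(2,4)$ interchanged. Let $\Phi(q)=\sigma_2\omega(\xi_1-q)+\sigma_4\omega(\xi_3+q)$, so that $\nabla\Phi=v_4-v_2$. After integration in $\tau_2$, the integral in \eqref{schur} is
$$\ls\int_{|q|\le2M}\big(|\partial_1\Phi|+|\partial_2\Phi|\big)\la\tau_1+\tau_3+\Phi\ra^{-2b}dq.$$
On each line, $\Phi$ has at most three intervals of monotonicity. This is clear for $\ep=0$. For $\ep>0$, the restriction of $\Phi$ is a multiple of $\sqrt{c_1+(x-x_1)^2}\pm\sqrt{c_2+(x-x_2)^2}$ with $c_1,c_2>0$. Its critical points satisfy $c_2(x-x_1)^2=c_1(x-x_2)^2$. This equation has at most two roots unless the two square roots coincide, in which case the claim is again clear. So the term with $\partial_j\Phi$ has a bounded integral in $q_j$, and the other variable ranges over an interval of length $4M$. This proves \eqref{schur}.

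For the last case, we note that for any two distinct indices $k,l$,
\begin{equation}\label{easy}
M^{-1}\iint|Q_M(u_1\bar u_2)||Q_M(u_3\bar u_4)|\,dxdt\ls\|u_k\|_{L^2_{t,x}}\|u_l\|_{L^2_tL^\infty_x}\prod_{j\ne k,l}\|u_j\|_{L^\infty_tL^2_x}.
\end{equation}
Indeed, the pair containing $u_l$ lies in $L^2_x$, and for the other pair we use $\|Q_M\|_{L^1\to L^2}\ls M$. Now $|\Omega|^{1/2}\ls\sum_k\la\vartheta_k\ra^b$. For the $k$-th summand, apply \eqref{easy} with $\hat u_k$ replaced by $\la\vartheta_k\ra^b\hat u_k$, and with $N_l$ the lowest of the other three frequencies. The result is $\ls n_{(1)}n_{(4)}^{1/2}h(N_{(3)})$, as required.
\end{proof}

\begin{lemma}[Sextic forms]\label{lem:6}
The estimate \eqref{form} holds for symbols satisfying \eqref{m6}.
\end{lemma}

\begin{proof}
Assume that $N_1\ge N_2$ and $N_3\ge N_4$. The function $\mathcal A=n_{N_1}M^{-1}Q_M(u_1\bar u_2)$ satisfies
$$\|\mathcal A\|_{L^\infty_tL^2_x}\ls n_{N_2},\qquad\|\mathcal A\|_{L^2_tL^\infty_x}\ls n_{N_2}h(N_1).$$
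If $N_1\sim N_2$, this follows from Bernstein's inequality for $Q_M$. If $N_1\gg N_2$, then $M\sim N_1$, and we use $\|u_2\|_{L^\infty_{t,x}}\ls N_2$ and $n_{N_1}N_2/N_1\le n_{N_2}$. The same applies to the function $\mathcal A'$ built from $u_3,u_4$. Therefore the integral is
$$\ls\iint|\mathcal A\mathcal A'u_5u_6|\,dxdt\ls n_{N_2}n_{N_4}h(N_k)h(N_l),$$
where $N_k,N_l$ are the two lowest among $N_1,N_3,N_5,N_6$.

Order the six frequencies so that $N_1$ precedes $N_2$ and $N_3$ precedes $N_4$. At most one of $N_2,N_4$ is among the first three. Hence exactly one of the four factors above belongs to the first three frequencies. This factor is $n_{N_2}$, $n_{N_4}$ or $h(N_{(3)})$, so it is at most $n_{(1)}N_{(3)}^{-\kappa}\mu(N_{(3)})$. The other three factors are $\ls\mu(N_{(j)})$, $j=4,5,6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:multi}]
We apply \eqref{form} with a test function of frequency $N$, and divide by $n_N$. If $N\ge L_2$, then $n_{(1)}\sim n_N$ and $N_{(3)}=L_2$. If $N<L_2$, then $L_1\sim L_2$ and $N_{(3)}\ge N$, and
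$$n_N^{-1}\mu(N)\,n_{L_1}=V_N^{3\kappa}n_{L_1}\ls\mu(L_2).$$
In both cases,
$$\|P_N\cM\|_{X^{-b}}\ls\log^2(2L_1)\min(N,L_2)^{-\kappa}\|z_1\|_{X^b}\prod_{k\ge2}\mu(L_k)\|z_k\|_{X^b}.$$
The fixed-time bound gives the same estimate in $X^0$ with an extra factor $L_1^C$, so \eqref{interp} applies. It remains to note that $U(N)\min(N,L_2)^{-\kappa}\ls U(L_1)L_2^{-\kappa}$ and $L_2^{-\kappa/2}\le\prod_{k\ge2}L_k^{-\kappa/8}$.
\end{proof}

\subsection{Estimate for the difference of the nonlinearities}

\begin{proposition}\label{prop:diff}
Let $\ep>0$ be small and $K=\ep^{-1/2}$. If $u$ has frequencies $|\xi|\le2K$ and $\|u\|_{X^b_T}\le R$, then, in the norms associated with $\omega_\ep$,
$$\|\cN_\ep(u)-\cN_0(u)\|_{X_T^{b-1}}\ls_RK^{-1+3\kappa}.$$
\end{proposition}

\begin{proof}
All frequencies are $\ls K$, so $n_k=1+O(K^{-2})$. Put $m^\circ=K/|q|$ in the quartic case and $m^\circ=1/(|q||q'|)$ in the sextic case. In the terms with $\sum(-1)^k\sigma_k=0$, the symbols of $\cN_\ep$ and $\cN_0$ differ by $O(K^{-2}m^\circ)$. The other terms occur only in $\cN_\ep$. Their symbols are $O(m^\circ)$, and $|\Omega|\ge2\ep^{-2}-O(K^2)\gtrsim K^4$. In all cases, the symbol of the difference is $\ls K^{-2}m^\circ\sum_k\la\vartheta_k\ra^b$.

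On each dyadic region and for every $k$, the form with symbol $m^\circ$ is
$$\ls Kh(K)\|u_k\|_{L^2_{t,x}}\prod_{j\ne k}\|u_j\|_{X^b}.$$
In the quartic case this is \eqref{easy}. In the sextic case, assume by symmetry that $k\notin\{1,2\}$, and use $\|M^{-1}Q_M(u_1\bar u_2)\|_{L^\infty_{t,x}}\ls K\|u_1\|_{X^b}\|u_2\|_{X^b}$. The remaining four factors are estimated as in \eqref{easy}, with $l\in\{5,6\}\setminus\{k\}$.

The region $\min(|q|,|q'|)\le K^{-3}$ contributes $O(K^{-2})$, since the symbols are $O(m^\circ)$. As $h(K)\sim K^{2\kappa}$, the difference is $\ls_RK^{-1+2\kappa}\log^2K$ in $X^{-b}$. We conclude by \eqref{interp}.
\end{proof}

\section{The high-low interaction}\label{sec:hl}

In this section $N\ge N_0$ and $a\in\{\delta,a_0\}$. A \emph{weight of order $a$} is a time-independent function $\cW=\la\cdot\ra^{-1}*\nu$ with $\nu\ge0$ and $\|\nu\|_{L^1}\ls_RN^{Ca}$. It satisfies $\cW\ls_RN^{Ca}$ and $\cW(x+x')\ls\la x'\ra\cW(x)$. The latter bound shows that a multiplier $m$ of scale $N$ is bounded on $L^2(\cW dx)$, and that
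\begin{equation}\label{wcomm}
|\la[m,B]f,y\ra|\ls N^{-1}\|\sqrt\cW f\|_{L^2}\|\sqrt\cW y\|_{L^2}\qquad\text{if }|\nabla B|\ls\cW.
\end{equation}
By \eqref{LE}, for $f$ of frequency $\sim N$,
\begin{equation}\label{wLE}
\|\sqrt\cW f\|_{L^2_{t,x}}^2\ls_RN^{Ca}V_N^{-1}\|f\|_{X^b}^2.
\end{equation}

A \emph{transport operator of order $a$} is an operator $H=\sum_{j=0}^2B_j(t,x)m_j$ with the following properties. The $V_N^{-1}m_j$ are real symbols of scale $N$. The $B_j$ are real, have spatial frequencies $\ls N^a$, and satisfy $|B_j|+|\nabla B_j|\le\cW$ for a weight $\cW$ of order $a$.

\subsection{Extraction of the transport term}

We write $\cN_\ep'(\ell)$ for the real derivative of $\cN_\ep$ at $\ell$, and $\tilde P_N=P_{\le4N}-P_{\le N/8}$.

\begin{proposition}\label{prop:struct}
Let $\ell$ have frequencies $|\xi|\le2N^a$ and $\|\ell\|_{X^b_T}\ls R$, and let $A_0,A$ be its potentials. Let $m$ be a symbol of scale $N$ supported in the support of $P_N$. Then
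$$m(\cN_\ep'(\ell)z)_\sigma=(A_0+\sigma A\cdot v)\,mz_\sigma+r,\qquad\|r\|_{X^{b-1}_T}\ls_RT^\eta N^{-1/4}\|\tilde P_Nz\|_{X^b_T},$$
and $(A_0+\sigma A\cdot v)\tilde P_N$ is a transport operator of order $a$.
\end{proposition}

\begin{proof}
We may replace $z$ by $\tilde P_Nz$, extend $z$ and $\ell$ to all times, and assume that $\|z\|_{X^b}=1$. By \eqref{str}, the function $\ell^*=\sup_t(|\ell|+|n\ell|+|\nabla\ell|)$ has $L^2$ norm $\ls RN^{3a}$. For $L\ge1$, the kernels of $P_{\le L}$, $\cK P_{\le L}$ and $\nabla\cK P_{\le L}$ are $O(L^2\la x\ra^{-1})$. Hence $|\ell|^2$, $A$, $A_0$, $\nabla A$ and $\nabla A_0$ are bounded by a weight $\cW=C_RN^{Ca}\la\cdot\ra^{-1}*(\ell^*)^2$. This proves the last assertion.

Clearly $\|r\|_{X^0}\ls_RN^C$. By \eqref{interp}, it suffices to show that
\begin{equation}\label{rgoal}
\Big|\iint r\bar y\,dxdt\Big|\ls_RN^{-1/2+Ca}
\end{equation}
for $y$ of frequency $\sim N$ with $\|y\|_{X^b_\sigma}=1$. There are three kinds of terms.

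\emph{Terms with $z$ inside a potential.} The variations of $A$ and $A_0$ have frequency $\sim N$, where $\cK$ gains $N^{-1}$. So the variation of $A$ is $\ls_Rn_NN^{-1+Ca}\|z(t)\|_{L^2}$ in $L^2$. It appears only under $n^{-1}$, which cancels the factor $n_N$. The symbol of $\cK\cdot\mathbf j(z,\ell)$ has modulus $|q\wedge\xi_2|/|q|^2\ls N^{a-1}$. Thus the variation of $A_0=-\cK\cdot(\mathbf j+A|\phi|^2)$ is $\ls_RN^{-1+Ca}\|z(t)\|_{L^2}$. The remaining factors are $\ls_RN^{Ca}$ in $L^\infty$. All these terms contribute $O_R(N^{-1+Ca})$.

\emph{Commutators and zeroth-order terms.} The other terms have the form
$$\tfrac12m\big[A_0\phi_z+\sigma n^{-1}(A_0\chi_z)\big]+\sigma mn^{-1}(-iA\cdot\nabla\phi_z)+mn^{-1}(Bz+B'\bar z),$$
where $|B|+|B'|\ls_RN^{Ca}\cW$. By \eqref{wLE}, the last term contributes $\ls_Rn_N^{-1}V_N^{-1}N^{Ca}=N^{-1+Ca}$. In the first two terms, we commute $m$ and $mn^{-1}$ past $A_0$ and $A$. By \eqref{wcomm} and \eqref{wLE}, the error is again $O_R(N^{-1+Ca})$. What remains is
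$$A_0mz_\sigma+\sigma A\cdot v\,m(z_\sigma+z_{-\sigma}).$$
For $\ep=0$, the same argument applies to \eqref{N0}, and the term with $z_{-\sigma}$ is absent from this last expression.

\emph{The particle-antiparticle term.} Let $\ep>0$. We must estimate $\iint(A\cdot v\,mz_{-\sigma})\bar y$. The potential $A$ is a finite sum of terms $\cK(\ell_3\bar\ell_4)$, where $\ell_k\in X^b_{\sigma_k}$ has frequencies $\le2N^a$ and norm $\ls_RN^{Ca}$. When $\sigma_3\ne\sigma_4$, the symbol of $\varrho$ is $\pm\frac12[(n_3-1)-(n_4-1)]$, so these terms carry an extra factor $\ep^2$. Write $v\,mz_{-\sigma}=V_Nf$, so that $\|f\|_{X^b_{-\sigma}}\ls1$, and set
$$I(f,\ell_3)^2=\iiint\la x-x'\ra^{-1}|f(t,x)|^2|\ell_3(t,x')|^2\,dxdx'dt.$$
Each term is $\ls N^aV_NI(f,\ell_3)I(y,\ell_4)$. By \eqref{str} and \eqref{LE}, each factor $I$ is $\ls_RN^{Ca}V_N^{-1/2}$. This proves \eqref{rgoal} when $\sigma_3\ne\sigma_4$ and $\ep\le N^{-1/2}$.

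In all other cases $|\sigma_3n_3-\sigma_4n_4|\ll n_N$. Indeed, this quantity is $\ls\ep N^a$ if $\sigma_3=\sigma_4$, and it is $\ls1+\ep N^a\ll\ep N$ if $\ep>N^{-1/2}$. Since $f$ and $y$ have opposite signs,
$$|\Omega|\gtrsim\ep^{-2}n_N\ge NV_N.$$
After decomposing in modulation, we may therefore assume that one of $f,y,\ell_3,\ell_4$ has modulation $\gtrsim NV_N$. Put it in $L^2_{t,x}$, and put its partner in $I$ in $L^\infty_tL^2_x$. That factor $I$ is then $\ls_RN^{Ca}(NV_N)^{-1/2}$. With the previous bound for the other factor, we obtain \eqref{rgoal}.
\end{proof}

\subsection{Energy estimate with two thresholds}

\begin{proposition}\label{prop:energy}
Let $f\in X^b_T$ have frequencies in the support of one of the multipliers $\Pi$. Suppose that, for both $a=\delta$ and $a=a_0$,
$$(i\partial_t-\sigma\omega)f=H^af+G^a,$$
where $H^a$ is a transport operator of order $a$. Then, for $T\le T(R)$,
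\begin{gather}
\sup_{t\le T}\big|\|f(t)\|_{L^2}^2-\|f(0)\|^2_{L^2}\big|\ls_R\mathcal E:=\big(\|G^{a_0}\|_{X_T^{b-1}}+N^{-1/4}\|f\|_{X^b_T}\big)\|f\|_{X^b_T},\label{en}\\
\|f\|_{X^b_T}\ls N^\gamma\|f(0)\|_{L^2}+N^\gamma\|G^{a_0}\|_{X_T^{b-1}}+\|G^\delta\|_{X_T^{b-1}}.\label{Xest}
\end{gather}
Both estimates also hold for $N<N_0$ with $H^a=0$.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma \ref{lem:X}. For $N\ge N_0$, we first use the equation with $a=a_0$. We integrate \eqref{virial} over $[0,t]$, with $p=1$ or with $p$ as in Lemma \ref{lem:comm}; the identity is justified by mollification in time.

The function $G^{a_0}$ has frequencies in $\cB$. By \eqref{mult} and Lemma \ref{lem:X} (2), it contributes $O(\|G^{a_0}\|_{X^{b-1}_T}\|f\|_{X^b_T})$. Since $pB_j$ and $m_j$ are real,
$$2|\Im\la pB_jm_jf,f\ra|=|\la[m_j,pB_j]f,f\ra|\ls V_NN^{-1}\|\sqrt\cW f\|^2_{L^2}.$$
By \eqref{wLE}, the time integral of this is $\ls_RN^{-1+Ca_0}\|f\|^2_{X^b_T}$. The choice $p=1$ now gives \eqref{en}. The other choice gives, by \eqref{pos} and \eqref{strips},
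\begin{equation}\label{nonlinLE}
\sup_{x_0}\int_0^T\!\!\int\la x-x_0\ra^{-1}|f|^2\,dxdt\ls_RV_N^{-1}\log(2N)\,\Xi^2,\qquad\Xi:=\|f(0)\|_{L^2}+\mathcal E^{1/2}.
\end{equation}

Next we use the equation with $a=\delta$. We pair $\mathbf 1_{[0,T]}H^\delta f$ with a function in $X^b$, and apply \eqref{nonlinLE} to $f$ and \eqref{wLE} to the test function. This shows that its $X^{-b}$ norm is $\ls_RN^{C\delta}\Xi$. Its $X^0$ norm is $\ls_RN^2\Xi$ by \eqref{en}. Hence \eqref{interp} gives
$$\|H^\delta f\|_{X_T^{b-1}}\ls_RT^\eta N^{\gamma/2}\Xi\ls T^\eta\big(N^\gamma\|f(0)\|_{L^2}+N^\gamma\|G^{a_0}\|_{X_T^{b-1}}+\|f\|_{X^b_T}\big).$$
Insert this in Lemma \ref{lem:X} (1). For small $T$ the last term is absorbed, and \eqref{Xest} follows with a constant independent of $R$.
\end{proof}

\section{Uniform bounds for nonlinear solutions}\label{sec:unif}

In this section $\ep\in[0,1]$ and $\cN=\cN_\ep$. We prove the following two propositions.

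\begin{proposition}[Existence with uniform bounds]\label{prop:lwp}
If $\|u_0\|_{H^s_\ep}\le R$ and $T\le T(R)$, then there is a solution $u\in C([0,T];H^s_\ep)$ with data $u_0$ and $\|u\|_{X(W)}\ls R$. For every $\Pi$, it satisfies
\begin{equation}\label{tail}
w_s(N)^2\sup_{t\le T}\big|\|\Pi u(t)\|^2_{L^2}-\|\Pi u(0)\|_{L^2}^2\big|\ls_RN^{-2\gamma}.
\end{equation}
\end{proposition}

\begin{proposition}[Stability]\label{prop:stab}
Suppose that $\|u\|_{X(W)},\|\tilde u\|_{X(W)}\le R$ and $T\le T(R)$. If $z=u-\tilde u$ satisfies $\cL z=\cN(u)-\cN(\tilde u)+\cR$, then
$$\|z\|_{X(N^{-\gamma}Z)}+\sup_{t\le T}\|z(t)\|_{E(Z)}\ls_R\|z(0)\|_{E(Z)}+\|\cR\|_{Y(N^\gamma Z)}.$$
\end{proposition}

We first record two consequences of Proposition \ref{prop:multi}. If a term with output frequency $N$ has $L_2\gtrsim N^a$, then $L_2\gtrsim L_1^a$, because $L_1\sim N$ or $L_1\sim L_2$. For $a\in\{\delta,a_0\}$, summation over all such input frequencies gives
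\begin{equation}\label{sum}
\sum L_1^{C\eta}L_2^{-\kappa/2}\ls N^{-\kappa a/4}.
\end{equation}
Note that $N^{-\kappa a_0/4}\le N^{-4\gamma}$. Next, if $S=P_{\le K}$ and $\|u\|_{X(W)}\ls R$, then
\begin{equation}\label{trunc}
\|(1-S)\cN(u)\|_{Y(N^\gamma Z)}+\|\cN(u)-\cN(Su)\|_{Y(N^\gamma Z)}\ls_RK^{-\gamma}V_K^{3\kappa-s}.
\end{equation}
Indeed, each term has $L_1\gtrsim K$, and $N^\gamma Z/W=N^{-2\gamma}V_N^{3\kappa-s}$.

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $U=N^{-\gamma}Z$ and $u_\theta=\tilde u+\theta z$, so that $\cN(u)-\cN(\tilde u)=\int_0^1\cN'(u_\theta)z\,d\theta$. Fix $\Pi$ and $a$. Put $\ell_\theta=P_{\le N^a}u_\theta$ if $N\ge N_0$, and $\ell_\theta=0$ otherwise.

Each term of $(\cN'(u_\theta)-\cN'(\ell_\theta))z$ contains $z$ and at least one factor $u_\theta-\ell_\theta$. If $z$ has the highest frequency, then $L_2\gtrsim N^a$, and \eqref{sum} applies. Otherwise, the highest-frequency input gains $U(L_1)/W(L_1)\ls L_1^{-4\gamma}$, which leaves $N^{-3\gamma}$ after summation.

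To $\cN'(\ell_\theta)z$ we apply Proposition \ref{prop:struct}. The average in $\theta$ of the resulting transport operators is again a transport operator. Thus $f=\Pi z_\sigma$ satisfies the hypotheses of Proposition \ref{prop:energy}, with
$$U(N)\|G^a\|_{X_T^{b-1}}\ls_RT^\eta\big(N^{-\kappa a/4}+N^{-3\gamma}\big)\|z\|_{X(U)}+N^{-2\gamma}\|\cR\|_{Y(N^\gamma Z)}.$$
For small $T$, \eqref{Xest} gives the bound for $\|z\|_{X(U)}$. Multiplying \eqref{en} by $Z^2=N^{2\gamma}U^2$ gives the bound in $E(Z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lwp}]
With $S=P_{\le K}$, consider
\begin{equation}\label{galerkin}
\cL u=S\cN(Su),\qquad u(0)=Su_0.
\end{equation}
This is a polynomial ODE in the space of $L^2$ functions with frequencies $|\xi|\le2K$. Its solution exists as long as its $L^2$ norm stays bounded.

Suppose that $\|u\|_{X(W)}\le R_1$ on $[0,T]$. Fix $\Pi$ and $a$. Put $\ell=P_{\le N^a}Su$ if $N\ge N_0$, and $\ell=0$ otherwise. Since $\Pi$ annihilates $\cN(\ell)$ and $\cN'(\ell)\ell$, the difference $\Pi S\cN(Su)-\Pi S\cN'(\ell)Su$ consists of terms with at least two factors $Su-\ell$. These are covered by \eqref{sum}. We apply Proposition \ref{prop:struct} with $m=\Pi S$. Then $f=\Pi u_\sigma$ satisfies the hypotheses of Proposition \ref{prop:energy}, with
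$$H^a=(A_0+\sigma A\cdot v)\tilde P_NS^2,\qquad W(N)\|G^a\|_{X_T^{b-1}}\ls_{R_1}T^\eta N^{-\kappa a/4}.$$
By \eqref{Xest}, $\|u\|_{X(W)}\le C_0R+C_{R_1}T^\eta$ for $T\le T(R_1)$.

For solutions of \eqref{galerkin}, this norm is continuous in $T$, and it is $O(R)$ as $T\to0$. Take $C_0$ large and $R_1=2C_0R$. A continuity argument shows that the solution $u^K$ of \eqref{galerkin} exists on $[0,T(R)]$ and satisfies $\|u^K\|_{X(W)}\le R_1$, uniformly in $K$ and $\ep$. Multiplying \eqref{en} by $w_s^2=N^{2\gamma}W^2$ gives \eqref{tail} for $u^K$.

By \eqref{trunc}, $\cL u^K-\cN(u^K)\to0$ in $Y(N^\gamma Z)$. Proposition \ref{prop:stab} shows that $u^K$ converges in $X(N^{-\gamma}Z)$. By Proposition \ref{prop:multi}, $\cN(u^K)$ converges in $Y(N^{-2\gamma}Z)$. So the limit $u$ solves the equation, and it inherits both bounds. Each $\Pi u$ is continuous in time, and \eqref{tail} makes the high-frequency tails small in $H^s_\ep$, uniformly in time. Hence $u\in C([0,T];H^s_\ep)$.
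\end{proof}

\section{Proof of the main results (Theorems \ref{thm1} and \ref{thm2})}\label{sec:main}

\subsection{Uniform local well-posedness (Proof of Theorem \ref{thm1})}

Existence is given by Proposition \ref{prop:lwp}, and the bound in $H^s_\ep$ follows by summing \eqref{tail}. Any two solutions belong to a common space $X(W)$: take $\kappa=s/6$, the larger $\gamma$ and the smaller $\eta$. Proposition \ref{prop:stab}, applied on short intervals, then gives uniqueness. If the data converge in $H^s_\ep$, each frequency block of the solutions converges by Proposition \ref{prop:stab}, and the tails are uniformly small by \eqref{tail}. This proves continuous dependence. \qed

\subsection{Nonrelativistic limit (Proof of Theorem \ref{thm2})}

Choose admissible parameters with $\kappa=(1-\alpha)s/6$. Since $C_*$ may be taken large, we may assume that $d$ and $\ep$ are small. Put
$$K=\ep^{-1/2},\qquad S=P_{\le K},\qquad\tilde u=e^{-i\sigma t/\ep^2}S\psi,\qquad z=u^\ep-\tilde u.$$

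\subsubsection{Estimate for the residual}

By uniqueness and Proposition \ref{prop:lwp}, $\psi$ has $X(W)$ norm $\ls R$, for $\ep=0$, on each short subinterval of $[0,T_0]$. For $|\xi|\ls K$,
$$|\omega_\ep-\ep^{-2}-\omega_0|\le\ep^2|\xi|^4\ls1,\qquad n\sim1.$$
At these frequencies, multiplication by $e^{-i\sigma t/\ep^2}$ therefore identifies the norms for $\omega_0$ with those for $\omega_\ep$, up to constants. In particular, $\|\tilde u\|_{X(W)}\ls R$.

Since $\cN_0$ commutes with $e^{-i\sigma t/\ep^2}$,
$$\cL\tilde u-\cN_\ep(\tilde u)=e^{-i\sigma t/\ep^2}\big[-\sigma(\omega_\ep-\ep^{-2}-\omega_0)S\psi+S\cN_0(\psi)-\cN_0(S\psi)\big]+\cN_0(\tilde u)-\cN_\ep(\tilde u).$$
We measure this in $Y(N^\gamma Z)$, where the weight is $\ls K^{3\kappa}$. The linear term is $\ls_RK^{3\kappa}\ep^2K^{4-s}=K^{3\kappa-s}$, because $X^0\subset X^{b-1}$. The truncation error is $\ls_RK^{3\kappa-s}$ by \eqref{trunc}. The last difference is $\ls_RK^{6\kappa-1}$ by Proposition \ref{prop:diff}. Altogether,
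\begin{equation}\label{res}
\|\cL\tilde u-\cN_\ep(\tilde u)\|_{Y(N^\gamma Z)}\ls_RK^{6\kappa-s}=\ep^{\alpha s/2}\le d^\alpha.
\end{equation}

\subsubsection{Estimate for the initial difference}

We have $\|P_Nz(0)\|_{L^2}\ls_R\min(d,w_s(N)^{-1})$. Let $N_*=d^{-1/s}$, so that $1\le N_*\le K$. For $N\le N_*$ we use $\mu(N)\ls N_*^{3\kappa}$. For $N>N_*$ we use $\mu/w_s=V_N^{3\kappa-s}\ls N_*^{3\kappa-s}$. It follows that
\begin{equation}\label{init}
\|z(0)\|_{E(Z)}\ls_Rd^{1-3\kappa/s}\le d^\alpha.
\end{equation}

\subsubsection{Extension to the whole interval}

Let $R'=C_1(R+1)$, where $C_1$ is a large constant independent of $R$. Let $T=T(R')$ be so small that Propositions \ref{prop:lwp} and \ref{prop:stab} apply to data of size $R'$. Suppose that $kT<T_0$, that $u^\ep$ exists up to time $kT$, and that $\|u^\ep(jT)\|_{H^s_\ep}\le R'$ for $0\le j\le k$. This is true for $k=0$.

Then $u^\ep$ extends to time $(k+1)T$. We apply Proposition \ref{prop:stab} on each step, with \eqref{res} and \eqref{init}. For $t\le\min((k+1)T,T_0)$, this gives
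\begin{equation}\label{iter}
\|z(t)\|_{L^2}\ls\|z(t)\|_{E(Z)}\le C_2^{k+1}d^\alpha,\qquad C_2=C_2(R').
\end{equation}
Below a frequency $N_1$, we compare $u^\ep$ with $\tilde u$, whose $H^s_\ep$ norm is $\ls R$. Above $N_1$, we sum \eqref{tail} over the steps. With an implicit constant independent of $R$ and $R'$,
$$\|u^\ep(t)\|^2_{H^s_\ep}\ls R^2+N_1^2\|z(t)\|_{L^2}^2+(k+1)C_{R'}N_1^{-2\gamma}.$$
Choose $N_1=\big((1+T_0/T)C_{R'}\big)^{1/(2\gamma)}$, so that the last term is at most $1$. If $C_*$ is large, then \eqref{iter} and the hypothesis $C_*e^{C_*T_0}d^\alpha\le1$ make the middle term at most $1$ as well. Hence $\|u^\ep(t)\|_{H^s_\ep}\le R'$ for large $C_1$, and the induction continues up to $T_0$. Since $\|(1-S)\psi\|_{L^2}\ls R\ep^{s/2}$, the estimate \eqref{rate} follows from \eqref{iter}.

Finally, suppose that $u_0^\ep\to\psi(0)$ in $H^s$. Then $d\to0$. Because $N^s\le w_s(N)$, \eqref{tail} gives, for every $N_1$,
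$$\sup_{t\le T_0}\sum_{N>N_1}\sum_\Pi N^{2s}\|\Pi u^\ep(t)\|_{L^2}^2\le\sum_{N>N_1}\sum_\Pi N^{2s}\|\Pi u_0^\ep\|_{L^2}^2+C_{R,T_0}N_1^{-2\gamma}.$$
The right-hand side tends to zero if we let $\ep\to0$ and then $N_1\to\infty$. The tails of $\psi$ are uniformly small, and the frequencies $N\le N_1$ converge by \eqref{rate}. This proves the convergence in $C([0,T_0];H^s)$. \qed

\subsection{Optimality of the exponent}\label{sec:sharp}

Let $K=\ep^{-1/2}$. Take $u_0^\ep=\psi(0)=(f,0)$, where $\hat f$ is supported in $K\le|\xi|\le2K$ and $\|f\|_{L^2}=K^{-s}$. These data are bounded in $H^s$ and in $H^s_\ep$.

Proposition \ref{prop:stab} with $\tilde u=0$ shows that both solutions are $O(K^{3\kappa-s})$ in their spaces $X(N^{-\gamma}Z)$. By Proposition \ref{prop:multi}, both Duhamel terms are $O(K^{9\kappa-3s})=o(K^{-s})$ in $L^2$. On the other hand, $|\omega_\ep-\ep^{-2}-\omega_0|\sim1$ on the support of $\hat f$. So at a fixed small time $t>0$, the two free evolutions differ by $\gtrsim tK^{-s}$. For small $\ep$, the left-hand side of \eqref{rate} is therefore $\gtrsim t\ep^{s/2}$.

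\appendix

\section{Derivation of the first-order system}\label{app}

If $\operatorname{div}A=0$, then \eqref{CS} gives $\Delta A=(\partial_2\rho,-\partial_1\rho)$ and $\Delta A_0=\partial_1J_2-\partial_2J_1$, which is \eqref{Coulomb}. Conversely, \eqref{CSH} implies $\partial_t\rho+\operatorname{div}J=0$. Hence the potentials \eqref{Coulomb} satisfy $\partial_tA-\nabla A_0=-\cK\operatorname{div}J+\nabla(\cK\cdot J)=(-J_2,J_1)$, and \eqref{CS} holds.

In terms of $\chi=i\ep^2D_t\phi$, the equation \eqref{CSH} reads
$$i\partial_t\phi=\ep^{-2}\chi+A_0\phi,\qquad i\partial_t\chi=\ep^{-2}n^2\phi+A_0\chi+\mathcal F.$$
Taking the combinations $\frac12(\phi\pm n^{-1}\chi)$ gives \eqref{system}. Pairing with $y$, we find
$$\la\sigma n\cN_\ep(u),y\ra=\int A_0\varrho(u,y)+\tfrac12\mathcal F\bar\phi_y\,dx.$$
Here $A_0=-\cK\cdot(\mathbf j(u,u)+A|\phi_u|^2)$, the kernel of $\cK$ is odd, and $-i\int(A\cdot\nabla\phi_u)\bar\phi_y=\int A\cdot\mathbf j(u,y)$. This gives \eqref{pair}.

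Finally, let $\cN^\flat$ be the expression in \eqref{system} with $n=1$ and $\ep=0$, that is, $\cN^\flat(u)_\sigma=A_0u_\sigma+\frac\sigma2\mathcal F$. In this expression $\rho=|u_+|^2-|u_-|^2$, so $A$ is invariant under $u\mapsto e^{-i\sigma\theta}u$. Averaging in $\theta$ removes the cross terms from $J$, and it gives
$$\cN_0(u)=\frac1{2\pi}\int_0^{2\pi}e^{i\sigma\theta}\cN^\flat(e^{-i\sigma\theta}u)\,d\theta,$$
with $\cN_0$ as in \eqref{N0}. Thus $\cN_0$ consists exactly of the terms of \eqref{pair} with $\sigma_1-\sigma_2+\sigma_3-\cdots=0$.

\end{document}
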